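\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\RG}{\mathcal G(n,r)}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Po}{Po}

\title{Optimal Packings of Hamiltonian Cycles in\\Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\ell_p$ norm we prove that a.a.s., simultaneously for all radii $r\ge0$, the random geometric graph $\RG$ on the unit square contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamiltonian cycles, where $\delta$ is its minimum degree. This is best possible, and answers a question of Krivelevich and M\"uller. Earlier results required $\delta$ to be bounded. We deduce the sharp threshold for containing $k$ edge-disjoint Hamiltonian cycles, for any $k=o(n)$.
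\end{abstract}

\section{Introduction}

A \emph{Hamiltonian cycle} of a graph is a cycle through all of its vertices. A graph of minimum degree $\delta$ has at most $\lfloor\delta/2\rfloor$ edge-disjoint Hamiltonian cycles. Bollob\'as and Frieze~\cite{BF} showed that the Erd\H os--R\'enyi process a.a.s.\ attains this bound while $\delta$ is bounded. For the binomial random graph with an arbitrary edge probability, the same follows from \cite{KKO,KS,KO} and earlier work. Here an event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

Fix $1\le p\le\infty$, and let $V$ consist of $n$ independent uniform points of $\Omega=[0,1]^2$. The \emph{random geometric graph} $\RG$ joins two points of $V$ when their $\ell_p$ distance is at most $r$. We use the same set $V$ for all $r$, and write $\alpha_p\in[2,4]$ for the area of the unit $\ell_p$ disk.

D\'iaz, Mitsche and P\'erez~\cite{DMP} proved that Hamiltonicity of $\RG$ has a sharp threshold at $r=\sqrt{\log n/(\alpha_pn)}$. Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW}, and M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW}, showed that as $r$ grows the graph a.a.s.\ becomes Hamiltonian as soon as it is $2$-connected. The result closest to ours is in~\cite{MPW}: for \emph{fixed} $k$, as soon as the graph is $k$-connected it a.a.s.\ has $\lfloor k/2\rfloor$ edge-disjoint Hamiltonian cycles, and a further perfect matching if $k$ is odd and $n$ is even. By a theorem of Penrose~\cite{P99} (for $p>1$), this is also when the minimum degree reaches $k$. More recent work concerns resilience~\cite{ELW,LMSS} and processes in which points arrive one at a time~\cite{IL}.

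In 2009, Krivelevich and M\"uller~\cite{KM} asked whether $\RG$ a.a.s.\ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamiltonian cycles for every sequence $r=r(n)$. We show that it does, and that one sample of points works for all radii at once.

\begin{theorem}\label{main}
A.a.s.\ the following holds for all $r\ge0$ simultaneously. If $\delta$ is the minimum degree of $\RG$, then $\RG$ contains
\begin{itemize}
\item $\lfloor\delta/2\rfloor$ Hamiltonian cycles and,
\item if $\delta$ is odd, a matching with $\lfloor n/2\rfloor$ edges,
\end{itemize}
all pairwise edge-disjoint.

In particular, a.a.s., for every $k\le(n-1)/2$, the edge that raises the minimum degree to $2k$ is the edge that creates $k$ edge-disjoint Hamiltonian cycles.
\end{theorem}

As a corollary, we extend the sharp threshold of~\cite{DMP} from one cycle to any number $k=o(n)$ of cycles.

We borrow the use of a tessellation and a spanning tree from~\cite{DMP}, the distinction between a sea and far cells from~\cite{BBKMW,KM}, and the use of Walecki's decomposition at bottlenecks from~\cite{MPW}. Those arguments need cells with many more than $\delta$ vertices. When there are no such cells, we construct all the cycles together on a graph with contracted cells, and then undo the contraction. This is Hilton's method of amalgamations~\cite{H}, which we use through a theorem of Bahmanian and Rodger~\cite{BR}. The main new steps are Lemmas~\ref{lem:cluster} and~\ref{lem:expand}.

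\section{Proof of Theorem~\ref{main}}

There is nothing to prove when $\delta=0$. Otherwise, we first choose the edges used at a small set of troublesome vertices, and then complete the cycles through the rest of the graph. We begin with notation and a series of lemmas.

Write $\G=\RG$, $\delta=\delta(r)$ and $\lambda=nr^2$. Distances, the norm $\|\cdot\|$ and the closed disks $B(x,r)$ refer to $\ell_p$. For a region $A$, let $N(A)=|V\cap A|$ and $\mu(A)=n\area(A\cap\Omega)$. Put
\[
m(x)=\mu(B(x,r)),\qquad q=m(0),\qquad r_-=\sqrt{\frac{\log n}{5n}},\qquad r_+=0.98\,\|(1,1)\|.
\]
Thus $q=\alpha_p\lambda/4$ if $r\le1$, and $\log n\le5\lambda$ if $r\ge r_-$. In all lemmas about $\G$ we assume $r\le r_+$. We also use
\[
\Phi(a,t)=a-t-t\log(a/t)=\sup_{\theta\in\mathbb R}\bigl(a(1-e^{-\theta})-\theta t\bigr).
\]
The letters $c,C$ denote positive constants that may change from line to line. An estimate with error $o(\lambda)$ means the following: for each fixed $\xi>0$, a.a.s.\ it holds with error at most $\xi\lambda$, for all $r\in[r_-,r_+]$ and all the objects concerned. The proof uses finitely many such events.

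For small fixed $\eps>0$, tessellate $\Omega$ into squares whose side is the power of $2$ in $(\eps r/2,\eps r]$. These are the \emph{cells}. The squares obtained with $1/4$ in place of $\eps$ are the \emph{blocks}. The union of two blocks sharing a side has diameter at most $r$. Two cells are \emph{close} if every point of one is within $r$ of every point of the other. A cell $P$ is \emph{sparse} if $N(P)<\eps\mu(P)$, so any other cell has at least $\eps^3\lambda/4$ vertices. With probability $1$, no vertex lies on a grid line and no two vertices share a coordinate.

For fixed $L\ge1$, the \emph{window} $W_L(x)$ consists of the points of $\Omega$ within $\ell_\infty$ distance $Lr$ of $x$. Let $b_L(x)$ be half the number of coordinates of $x$ that lie in $(Lr,1-Lr)$. So $b_L$ is $0$ near a corner, $1/2$ near just one side, and $1$ elsewhere. A function is \emph{simple} if it is a linear combination, with bounded coefficients, of boundedly many indicators of convex sets. A set is simple if its indicator is. Boolean combinations of boundedly many convex sets are simple.

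We sometimes replace $V$ by a Poisson process of intensity $n$ on $\Omega$. For a configuration of $j$ points in a region of area $a$, the likelihood ratio of the two models is $\Pr(\Po(n-an)=n-j)/\Pr(\Po(n)=n)$. For events determined by that region, returning to $V$ therefore costs a factor $O(1)$ if $a\le1/2$, and $O(\sqrt n)$ in any case.

\begin{lemma}\label{lem:corner}
We have $m(x)\ge q\ge\lambda/4$ for all $x\in\Omega$. If $\sigma\le1/100$ and $x$ is at distance at least $\sigma r$ from every corner, then $m(x)\ge q+\sigma\lambda/400$.
\end{lemma}
\begin{proof}
Let $\rho=r/\|(1,1)\|$, so $r/2\le\rho\le0.98$. As $[0,\rho]^2\subseteq B(0,r)$, we have $q\ge\lambda/4$. Assume by symmetry that $x\in[0,1/2]^2$. If $z$ is uniform in $\Omega$, then $(|z_i-x_i|)_{i=1,2}$ has the same distribution as $g(z)=(z_i-\min\{z_i/2,x_i\})_{i=1,2}$. Hence $m(x)=\mu(\{z:\|g(z)\|\le r\})\ge q$.

For the last claim we may assume $x_1\ge\sigma r/2$. A horizontal line at a height in $[0.99\rho,\rho]$ leaves $B(0,r)$ at an abscissa in $[\rho,1.01\rho]$. The next segment of length $\sigma r/2$ on this line lies in $\Omega$, and $g$ maps it into $B(0,r)$. These segments cover area at least $\sigma r^2/400$.
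\end{proof}

\begin{lemma}\label{lem:count}
Fix $L$. For $x\in\Omega$ and simple functions $\varphi$ supported in $W_L(x)$,
\[
\sum_{v\in V}\varphi(v)\ge n\int(1-e^{-\varphi})-b_L(x)\log n-o(\lambda).
\]
\end{lemma}
\begin{proof}
Fix $\eps,\xi>0$ and write $b=b_L(x)$. We claim that a.a.s., for all $r$ and $x$, the sum of $\Phi(\mu(P),N(P))$ over the cells $P$ meeting $W_L(x)$ is at most $b\log n+\xi\lambda$. There are $O(\log n)$ tessellations. Fix one, and let $\lambda_0\ge(\log n)/5$ be the least value of $\lambda$ for which it is used. The cells in the sum form a rectangle of $O(1)$ cells, and for given $b$ there are $O(n^b)$ such rectangles.

Chernoff's bound gives $\Pr(\Phi(a,\Po(a))\ge y)\le2e^{-y}$. So for fixed $t\in(0,1)$, the expectation of $e^{t\Phi(a,\Po(a))}$ is bounded uniformly in $a$. In the Poisson model, the sum therefore exceeds $b\log n+\xi\lambda_0$ with probability $O(e^{-t(b\log n+\xi\lambda_0)})$. This is $O(n^{-b}e^{-\xi\lambda_0/2})$ if $t$ is near $1$. Returning to $V$ costs $O(1)$ unless $\lambda_0\ge cn$, in which case the factor $O(\sqrt n)$ is harmless. A union bound proves the claim.

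Now let $\theta_P=\inf_P\varphi$, and sum the inequalities
\[
\theta_PN(P)\ge\mu(P)(1-e^{-\theta_P})-\Phi(\mu(P),N(P)).
\]
The cells on which $\varphi$ is not constant have total area $O(\eps r^2)$. Since $\eps$ and $\xi$ are arbitrary, the lemma follows.
\end{proof}

Let $A\subseteq W_L(x)$ be simple. Taking $\varphi=\pm\theta\one_A$ with $\theta$ small, and then $\varphi=(\log\sigma)\one_A$ with $\sigma\in(0,1)$ fixed, we get
\begin{align}
N(A)&=\mu(A)+o(\lambda)&&\text{if }b_L(x)=0,\label{eq:unif}\\
N(A)&\le7\lambda/\log(1/\sigma)&&\text{if }\area(A)\le\sigma r^2.\label{eq:thin}
\end{align}
If $A$ is the union of the sparse cells contained in $W_L(x)$, then $\varphi=\log(1/\eps)\one_A$ gives, for small $\eps$,
\begin{equation}\label{eq:sparse}
(1-\sqrt\eps)\,\mu(A)\le b_L(x)\log n+o(\lambda).
\end{equation}
Finally,
\begin{equation}\label{eq:delta}
\lambda/7-\log n\le\delta\le q+o(\lambda).
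\end{equation}
For the lower bound take $\varphi=\one_{B(v,r)\cap\Omega}$ and use Lemma~\ref{lem:corner}. For the upper bound, \eqref{eq:unif} shows that some vertex is within $o(r)$ of the origin, and then gives its degree.

Let $\pi_k(x)=\Pr(\Po(m(x))<k)$, $I_k(r)=n\int_\Omega\pi_k$ and $\omega=\log\log n$. The function $I_k$ is continuous and non-increasing, and $ne^{-\alpha_p\lambda}\le I_k(r)\le n2^ke^{-q/2}$. So for $1\le k\le\log^2n$ we can choose $\rho_k$ with $I_k(\rho_k)=\omega k^2$, and then
\[
(1-o(1))\log n\le\alpha_pn\rho_k^2=O(\log^2n).
\]

\begin{lemma}\label{lem:low}
A.a.s.\ $\delta(\rho_k)<k$ for all $1\le k\le\log^2n$. Moreover, a.a.s., whenever $\delta\ge1$:
\begin{enumerate}
\item[i.] $\alpha_p\lambda\ge(1-o(1))\log n$, and in particular $r\ge r_-$;
\item[ii.] if $r\le1/10$, then $\log n\le2\Phi(2q,\delta)+o(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Poisson model at radius $\rho_k$. The expected number of vertices of degree less than $k$ in $[0,1/2]^2$ is $\omega k^2/4$. A block spans a clique, so it holds at most $k$ of them. Hence the probabilities that the blocks in $[0,1/2]^2$ hold such a vertex sum to at least $\omega k/4$. Split these blocks into $O(1)$ classes, with blocks in one class more than $2\rho_k$ apart. By independence within a class, the probability that there is no such vertex is at most $e^{-c\omega k}$. Returning to $V$ and summing over $k$ proves the first claim, and (i) follows.

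If $\lambda\ge10\log n$, then (ii) follows from \eqref{eq:delta} and $\Phi(2q,q)\ge0.3q$. Otherwise $\delta\le\log^2n$, so $r>\rho_\delta$ and $I_\delta(r)\le n^{o(1)}$. Along the bottom side there is a strip of area $1/(2nr)$ on which $2q\le m(x)\le2q+2$. By Stirling's formula, $\pi_\delta(x)\ge n^{-o(1)}e^{-\Phi(2q,\delta)}$ there. Thus $I_\delta(r)\ge n^{1/2-o(1)}e^{-\Phi(2q,\delta)}$, which gives (ii).
\end{proof}

The next three lemmas are deterministic. The area estimate in the first is a variant of \cite[Proposition~5.15]{P03}. Put $L_0=20000$.

\begin{lemma}\label{lem:sea}
Let $\eps$ be small and $\tau\le1$. Suppose each cell is declared good or bad so that, for all $x$, the bad cells contained in $W_{L_0}(x)$ have total area at most $r^2/100$ if $b_{L_0}(x)=0$, and at most $(b_{L_0}(x)\alpha_p+\tau)r^2$ otherwise.

Then the closeness graph on the good cells has a component, the \emph{sea}, with the following property. Call a cell \emph{far} if it is close to no cell of the sea. If $x,y$ lie in far cells and $\|x-y\|\le10r$, then
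\[
b_{L_0}(x)>0\qquad\text{and}\qquad\|x-y\|\le320(\tau+32\eps)r.
\]
In particular, if $\tau<-32\eps$, then all good cells belong to the sea.
\end{lemma}
\begin{proof}
Call a block bad if all its cells are bad. A window contains at most $320$ bad blocks, and none if $b_{L_0}=0$. If $L_0r\ge1/2$, there are no bad blocks, so the good cells are connected and no cell is far.

Otherwise, consider \emph{boxes} of $L_0\times L_0$ blocks in $\Omega$. A box lies in the window of each of its points. Call a row or column of a box \emph{clean} if it has no bad block. The clean rows and columns of a box form a connected set. Two boxes that differ by a shift of one block share a clean row or column. So the good cells in all clean rows and columns lie in one component, which we take as the sea. Clean rows and columns contain no far cell, and every good cell outside the sea is far.

Let $x,y$ be as in the statement, and take a box as nearly centred at $x$ as possible. The row of $x$ is not clean, so $b=b_{L_0}(x)>0$. In each of the four directions, the box either reaches the boundary of $\Omega$, or contains $24$ consecutive clean rows or columns more than $10r$ from $x$. These strips and the boundary enclose a rectangle. Let $F$ be the union of the far cells in it. Then $x,y\in F$, and all other far cells are more than $3r$ from $F$.

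Let $A$ be the disk $B(0,(1-4\eps)r)$ if $b=1$, and its half pointing away from the nearby side if $b=1/2$. Each point of $F+A$ lies in a cell of the window which is close to a cell of $F$. That cell is not in the sea, so it is bad or belongs to $F$. Hence
\[
\area(F+A)-\area(F)\le(b\alpha_p+\tau)r^2\le\area(A)+(\tau+32\eps)r^2 .
\]
For a lower bound, translate $A$ so that it contains $[-r/8,r/8]^2$. One of the two coordinate extents of $F$, say the horizontal one, is at least $\|x-y\|/2$. Let $u,u'$ be leftmost and rightmost points of $F$. The part of $u+A$ left of $u$ and the part of $u'+A$ right of $u'$ have total area $\area(A)$. On each vertical line between $u$ and $u'$, the section of $F+A$ contains that of $F$. It is longer by at least $r/4$ if the line is within $r/8$ of $u$, whether or not the line meets $F$. So $\area(F+A)\ge\area(F)+\area(A)+r\|x-y\|/320$, as required. For the last assertion take $y=x$.
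\end{proof}

We record the cycles by colours. The \emph{$k$-palette} has $\lfloor k/2\rfloor$ colours $i\geq1$ of weight $d_i=2$ and, for odd $k$, a colour $0$ of weight $d_0=1$. A \emph{$k$-cover} of a vertex set $X$ is a colouring from this palette of some edges meeting $X$, in which
\begin{itemize}
\item each vertex of $X$ has exactly $d_i$ edges of colour $i$,
\item each other vertex has at most one edge of each colour, and
\item no cycle is monochromatic.
\end{itemize}

\begin{lemma}\label{lem:cover}
In any graph, each of the following ensures that $X$ has a $k$-cover.
\begin{enumerate}
\item[i.] Each vertex of $X$ has degree at least $k$, and is within graph distance $2$ of at most $k/5$ other vertices of $X$.
\item[ii.] $X$ is a clique, joined to its complement by a matching of size $k$.
\item[iii.] $X$ is a clique, and each of its vertices has at least $k$ neighbours outside $X$.
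\end{enumerate}
In (ii), only edges of the matching and edges inside $X$ are used.
\end{lemma}
\begin{proof}
(i) Let $j=\lfloor k/5\rfloor$. Colour the edges inside $X$ properly with at most $2j$ colours. Then treat the vertices $x\in X$ in turn. Counting with multiplicity, $x$ misses $s\ge k-j\ge4j$ colours, and we can select $s$ neighbours of $x$ outside $X$. Each missing colour is already present at no more than $2j$ of these neighbours. Each neighbour already sees at most $j$ colours, which account for at most $2j$ of the $s$ missing ones. As $2j\le s/2$, Hall's theorem assigns the missing colours to the neighbours without conflict. A monochromatic cycle would lie inside $X$, where the colouring is proper.

(ii) Let $j=|X|\ge k$. By Walecki's theorem, $K_{j+1}$ decomposes into $\lfloor j/2\rfloor$ Hamiltonian cycles and, for odd $j$, a perfect matching. Colour $\lfloor k/2\rfloor$ of the cycles and delete one vertex. If $k$ is odd, give colour $0$ to what remains of the matching when $j$ is odd, and to a perfect matching of $K_j$ inside an unused cycle when $j$ is even. At most $k$ vertices now miss a colour, and each misses just one. Identify $K_j$ with $X$ so that they are ends of the given matching, and colour its edges accordingly.

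(iii) If $j=|X|\ge k$, we find a matching greedily and use (ii). Otherwise colour Walecki's decomposition of $K_{k+1}$ with the $k$-palette. Place $X$ in $K_{k+1}$ so that none of the cycles alternates between $X$ and its complement. This restricts us only if $2j=k+1$, and then it excludes at most $k-1$ of the $\binom{k+1}{j}$ positions. Keep the colours inside $X$.

Form a bipartite multigraph between $X$ and the colours, with one edge $xi$ for each edge of colour $i$ from $x$ to $K_{k+1}\setminus X$. Its maximum degree is at most $k$. Give each edge at $x$ the list of neighbours of $x$ outside $X$. Galvin's theorem~\cite{Ga} says that a bipartite multigraph of maximum degree at most $k$ has a proper edge colouring from any lists of size at least $k$. When $xi$ receives the neighbour $u$, we give $xu$ the colour $i$.
\end{proof}

\begin{lemma}\label{lem:detach}
Partition $V$ into cliques. Suppose that a multigraph $H$ on the set of parts, coloured with the $\delta$-palette, has these properties.
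\begin{enumerate}
\item[i.] A part $P$ has at most $\binom{|P|}2$ loops. Distinct parts $P,P'$ are joined by at most $|P||P'|$ edges, and by none unless they are completely joined in $\G$.
\item[ii.] Each part $P$ has degree $d_i|P|$ in colour $i$, loops counting twice. The exception is that, if $n$ and $\delta$ are odd, one part has degree $|P|-1$ in colour $0$.
\item[iii.] Each colour of weight $2$ forms a connected multigraph.
\end{enumerate}
Then $\G$ contains the cycles and the matching required by Theorem~\ref{main}.
\end{lemma}
\begin{proof}
By \cite[Theorem~3.1]{BR}, we can split each vertex $P$ of $H$ into $|P|$ vertices and share out its edge ends, obtaining a loopless multigraph with the following properties. The degree of $P$ in each colour is shared as evenly as possible among its vertices. The loops at $P$ are shared as evenly as possible among the $\binom{|P|}2$ pairs in $P$, and the edges between $P$ and $P'$ among the $|P||P'|$ pairs. A colour whose degree at every $P$ is an even multiple of $|P|$ keeps its number of components.

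By (i), the result is a simple subgraph of $\G$. Each colour of weight $2$ is $2$-regular and connected, and colour $0$ is a matching with $\lfloor n/2\rfloor$ edges.
\end{proof}

For small $\delta$, the next lemma supplies the hypotheses of Lemma~\ref{lem:cover}.

\begin{lemma}\label{lem:cluster}
For small enough $\eta>0$, a.a.s.\ the following holds whenever $1\le\delta\le\eta\log n$. Let $Q$ be a set of at least $1+\delta/5$ vertices, of diameter at most $r_-/64$, and at distance more than $r$ from three sides of $\Omega$. If every vertex of $Q$ has at most $7\delta$ neighbours outside $Q$, then every vertex of $Q$ has at least $\delta$ neighbours outside $Q$.
\end{lemma}
\begin{proof}
Suppose this fails with $\delta=k$ at $u\in Q$. Let $v\in Q$ be farthest from $u$, and put $t=\|u-v\|$, $j=\lceil k/5\rceil$ and $\rho=\rho_k$. By Lemma~\ref{lem:low}, $r_-\le\rho\le r$. So $t\le\rho/64$, both $u$ and $v$ are more than $\rho$ from the same three sides, and, not counting $u$ and $v$,
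\[
N(B(u,t))\ge j-1,\quad N(B(u,\rho)\setminus B(u,t))<k,\quad N(B(v,\rho)\setminus B(u,\rho))\le7k.
\]
We bound the expected number of such pairs in the Poisson model, taking $m$ and $\pi_k$ at radius $\rho$. Let $y=\mu(B(v,\rho)\setminus B(u,\rho))$ and $y'=\mu(B(u,\rho)\setminus B(v,\rho))$. The three regions are disjoint, so for given $u,v$ the probability is at most
\[
\frac{(4nt^2)^{j-1}}{(j-1)!}\cdot e^{4nt^2}\pi_k(u)\cdot2^{7k}e^{-y/2}.
\]

We claim that $\max\{y,y'\}\ge n\rho t/4$. Let the remaining side be the bottom one. Write $\{u,v\}=\{w,w-a\}$, where after a reflection $a_1,a_2\ge0$. Let $B_+$ be the positive quarter of $B(0,\rho)$. Then $w+B_+\subseteq\Omega$. Its part outside $B(w-a,\rho)$ has the same area as $\{z\in B_+:z_1<a_1\text{ or }z_2<a_2\}$, which is at least $\rho t/4$.

If $y'>y$, then $m(u)=m(v)+s$ with $s=y'-y$. Since $m(v)\ge2k$ for small $\eta$,
\[
\pi_k(u)\le\pi_k(v)e^{-s}(1+s/m(v))^k\le\pi_k(v)e^{-s/2}.
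\]
So in all cases $\pi_k(u)e^{-y/2}\le(\pi_k(u)+\pi_k(v))e^{-n\rho t/8}$. Also $4nt^2\le n\rho t/16$. The expected number of pairs is therefore at most
\[
2^{7k+1}I_k(\rho)\int_0^\infty\frac{(4nt^2)^{j-1}}{(j-1)!}e^{-n\rho t/16}\,8nt\,dt
=2^{7k+2}\omega k^2\frac{(2j-1)!}{(j-1)!}\Bigl(\frac{1024}{n\rho^2}\Bigr)^j .
\]
This is at most $\omega(Cj/\log n)^j$. For small $\eta$, its sum over $k\le\eta\log n$ is $O(\omega/\log n)$. To return to $V$, treat separately the $16$ squares of side $1/4$ in which $u$ may lie.
\end{proof}

In Lemmas~\ref{lem:half}, \ref{lem:crit} and~\ref{lem:expand} we fix $\eta>0$ and consider only radii with $\delta>\eta\log n$. Constants may now depend on $\eta$. By \eqref{eq:delta}, both $\delta$ and $q$ are $\Theta(\lambda)$.

\begin{lemma}\label{lem:half}
Fix $L$, and let $r\le1/10$.
\begin{enumerate}
\item[i.] A disk of radius $r$ inside $\Omega$ contains at least $2\delta-o(\lambda)$ vertices.
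\item[ii.] Let $A$ be a half of $B(0,r)$, and let $R$ be simple. If $u+A$ and $v+A$ lie in a window $W_L(x)$ with $b_L(x)\le1/2$, then
\[
N((u+A)\setminus R)+N(v+A)\ge2\delta+0.23\,\delta\min\{1,\|u-v\|/r\}-3\mu(R)-o(\lambda).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\log(2q/\delta)$. Then $\log2-o(1)\le\theta=O(1)$ and $\Phi(2q,\delta)=2q(1-e^{-\theta})-\theta\delta$. We apply Lemma~\ref{lem:count}, bounding $\log n$ by Lemma~\ref{lem:low}(ii). For (i), take $\theta$ times the indicator of the disk.

For (ii), take $\varphi=\frac\theta2(\one_{(u+A)\setminus R}+\one_{v+A})$. With $y=\mu((u+A)\setminus(v+A))$,
\[
n\int(1-e^{-\varphi})\ge2q(1-e^{-\theta})+y(1-e^{-\theta/2})^2-\mu(R).
\]
So the left side in (ii) is at least $2\delta+\frac2\theta\bigl(y(1-e^{-\theta/2})^2-\mu(R)\bigr)-o(\lambda)$. The chords of $A$ parallel to $u-v$ have length at most $2r$, whence $y\ge q\min\{1,\|u-v\|/r\}$. Finally, $2q/\theta=\delta e^\theta/\theta\ge e\delta$, while $e(1-2^{-1/2})^2>0.23$ and $2/\log2<3$.
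\end{proof}

\begin{lemma}\label{lem:crit}
Let $\sigma>0$ be small enough and $\beta=\sigma^3$. A.a.s., for each $r$ there is a set $Z\subseteq\Omega$, with at most $5$ points in any disk of radius $r$, such that the following hold, where
\[
R_t=\bigl\{y:\ \|y-z\|\le t\sigma r\ \text{ or }\ \bigl|\|y-z\|-r\bigr|\le t\sigma^2r\ \text{ for some }z\in Z\bigr\}.
\]
\begin{enumerate}
\item[i.] Every vertex of degree at most $(1+\beta)\delta$ is within $\sigma^2r$ of $Z$.
\item[ii.] Every vertex more than $\sigma r$ from $Z$ has at least $(1+\beta)\delta$ neighbours outside $R_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a vertex $z$ \emph{critical} if it has degree at most $(1+\beta)\delta$ and is more than $\sigma^2r$ from every corner. Then $b_{20}(z)>0$, by Lemma~\ref{lem:corner}, \eqref{eq:unif} and \eqref{eq:delta}. So $r<1/40$, and Lemma~\ref{lem:half}(i) shows that $z$ is within $r$ of a side. Let $A$ be the half-disk pointing away from that side. For $u\in\Omega$ within $4r$ of $z$, and simple $R$, Lemma~\ref{lem:half}(ii) gives
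\begin{equation}\label{eq:near}
N((u+A)\setminus R)\ge(1-\beta)\delta+0.23\,\delta\min\{1,\|u-z\|/r\}-3\mu(R)-o(\lambda).
\end{equation}
With $R=\emptyset$, this shows that two critical vertices within $4r$ of each other are within $\sigma^2r$. They thus fall into groups more than $4r$ apart. Let $Z$ consist of the four corners and one vertex from each group. Then (i) holds.

Let $u$ be a vertex more than $\sigma r$ from $Z$, and let $R=R_2\cap B(u,r)$, so that $\mu(R)=O(\sigma^2\lambda)$. If no point of $Z$ is within $3r$ of $u$, then $R$ is empty and (ii) follows from (i). Otherwise $u$ has at least $\delta+c\sigma\lambda-O(\sigma^2\lambda)$ neighbours outside $R$. This follows from Lemma~\ref{lem:corner} and \eqref{eq:unif} if the nearby point is a corner, and from \eqref{eq:near} if it is a critical vertex.
\end{proof}

We need a standard fact about normed planes, and include its proof.

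\begin{lemma}\label{lem:sector}
A set of points with pairwise distances greater than $r$ has at most $3$ points in a half-disk of radius $r$, and at most $5$ in a disk of radius $r$.
\end{lemma}
\begin{proof}
Let $r=1$, and suppose $\|u\|=\|v\|=\|u-v\|=1$. We show that the sector of the unit disk between $u$ and $v$ has diameter $1$. If $x=su+tv$ lies in it, then $(s+t)v=x+s(v-u)$ gives $t\le1$, and similarly $s\le1$. So, up to sign, the difference of two points of the sector lies in the parallelogram with vertices $0,u,u-v,-v$, or in one with vertices $0,su,x,tv$. Both lie in the unit disk.

Given a unit vector $u$, there is such a $v$ on either side of it, by continuity. The vectors $u,v,v-u,-u$ cut the corresponding half-disk into three sectors of this kind. For the whole disk, choose $u$ so that one of the points lies in two of the six sectors.
\end{proof}

For vertex sets $S,T$, let $e(S,T)$ count the ordered pairs in $S\times T$ that are adjacent, and let $d_T(v)$ be the number of neighbours of $v$ in $T$. Call $T\ne\emptyset$ \emph{thick} if every $v\in T$ has at least $\delta/3$ vertices of $T$ within distance $2r$. By double counting, a thick set meets $O(|T|/\delta)$ blocks. The next lemma says that thick sets satisfy the condition for a fractional $\delta$-factor with room to spare.

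\begin{lemma}\label{lem:expand}
There is $\gamma>0$ such that a.a.s., for each $r$, every thick set $T$ and every $S\subseteq V\setminus T$ satisfy
\[
\delta|S|+e(T,V\setminus S)\ge(1+\gamma)\delta|T|.
\]
\end{lemma}
\begin{proof}
The minimum of the left side over $S$ is
\[
\Gamma(T)=e(T,T)+\sum_{s\notin T}\min\{\delta,d_T(s)\}.
\]
The function $\Gamma$ is monotone, and additive over sets more than $2r$ apart.

Fix an integer $M\ge10$, and use windows with $L=3M+3$. For some $l\in\{1,\dots,M\}$, at most $4|T|/M$ vertices of $T$ have their distance to some side in $[3lr,3lr+3r)$. Discard them. Say that a vertex is \emph{near} a side if it is less than $3lr$ from it. The remaining vertices near both a horizontal and a vertical side form the \emph{corner class}. If there are others, then $6(l+1)r\le1$, and they form four \emph{side classes}, near one given side only, and an \emph{interior class}. Distinct classes are at least $3r$ apart.

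We show that each class $U$ satisfies
\begin{equation}\label{eq:goal}
\Gamma(U)\ge(1-o(1))\delta|U|,\qquad\text{and}\qquad\Gamma(U)\ge(1+c)\delta|U|\ \text{ if }|U|\ge|T|/10,
\end{equation}
with $c$ independent of $M$. Some class has $|U|\ge|T|/10$, so the lemma then follows by taking $M$ large.

In the first two cases we give each $v\in U$ a region $A_v\subseteq B(v,r)$ and a weight $\kappa(v)$. We ensure that, for every vertex $s$, each independent subset of $U_s=\{v\in U:s\in A_v\}$ has weight at most $1$. In a random ordering of $U_s$, the vertices that precede all their neighbours are independent. Hence $\sum_{v\in U_s}\kappa(v)/(d_U(v)+1)\le1$; this is the Caro--Wei argument. Put
\[
a(v)=(d_U(v)+1)/\delta,\qquad w(v)=\min\{1,\kappa(v)/a(v)\}.
\]
Then $\sum_{v\in U_s}w(v)\le\min\{\delta,d_U(s)\}$ for $s\notin U$, and so
\begin{equation}\label{eq:charge}
\Gamma(U)\ge e(U,U)+\sum_{v\in U}w(v)\,|A_v\cap(V\setminus U)|.
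\end{equation}

\noindent{\bf Case 1:} $U$ is the interior class.\\
Take $A_v=B(v,r)$ and $\kappa=1/5$, as Lemma~\ref{lem:sector} allows. By Lemma~\ref{lem:half}(i), each vertex contributes at least $(a+w(2-a)-o(1))\delta$ to \eqref{eq:charge}. Now $a+w(2-a)$ equals $2$ if $a\le1/5$. Otherwise it equals $a+\frac2{5a}-\frac15>1.06$. This gives \eqref{eq:goal}.

\smallskip\noindent{\bf Case 2:} $U$ is a side class.\\
Take $A_v=v+A$, where the half-disk $A$ points away from the side. Lemma~\ref{lem:half}(ii) with $u=v$ gives $N(A_v)\ge\delta-o(\lambda)$. Call $v$ \emph{tight} if $N(A_v)<1.1\delta$. By the same lemma, any two tight vertices of $U_s$ are adjacent. Since $U_s\subseteq s-A$, an independent subset of $U_s$ has at most three vertices, of which at most one is tight. We may therefore put
\[
(\kappa,\nu)=(3/8,\,1)\ \text{ for tight vertices},\qquad(\kappa,\nu)=(5/16,\,1.1)\ \text{ for the others},
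\]
and then $N(A_v)\ge\nu(v)\delta-o(\lambda)$. For an edge $uv$ inside $U$, at most one of $u\in A_v$ and $v\in A_u$ holds. So \eqref{eq:charge} gives
\[
\Gamma(U)\ge\delta\sum_{v\in U}\nu(v)w(v)+\sum_{uv}\bigl(2-\max\{w(u),w(v)\}\bigr)-o(\lambda)|U|,
\]
where $uv$ runs over the edges inside $U$. Let $g=w\max\{0,1-\nu w\}/\kappa$. Checking $w=1$ and $w<1$ separately, we find $\delta(1-\nu w)\le g\cdot(d_U+1)$. Hence
\[
\Gamma(U)\ge\delta|U|+\sum_{uv}\bigl(2-g(u)-g(v)-\max\{w(u),w(v)\}\bigr)-o(\lambda)|U|.
\]
Maximising quadratics in $w$ gives, for both kinds of vertex,
\[
g\le\frac1{4\nu\kappa}<0.728,\qquad g+w\le\max\Bigl\{1,\frac{(1+\kappa)^2}{4\nu\kappa}\Bigr\}<1.261 .
\]
So each edge contributes more than $0.01$. If $|U|\ge|T|/10$, then $U$ lies in $O(|U|/\delta)$ blocks, and by convexity it spans at least $c\delta|U|$ edges. This gives \eqref{eq:goal}.

\smallskip\noindent{\bf Case 3:} $U$ is the corner class.\\
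Here we reflect in the sides of $\Omega$. For $x,y\in\Omega$, let $\Psi_0(x,y)$ be the fraction of the four choices of signs for which
\[
\bigl\|\bigl(\operatorname{dist}(x_1\pm y_1,2\mathbb Z),\ \operatorname{dist}(x_2\pm y_2,2\mathbb Z)\bigr)\bigr\|\le r .
\]
The $i$th entry is at least $|x_i-y_i|$, with equality for the minus sign. So $\Psi_0$ is at least $1/4$ on adjacent pairs and vanishes on non-adjacent ones. It is also symmetric. For uniform $y$ and random signs the displayed vector is uniform in $\Omega$, so $n\int_\Omega\Psi_0(x,y)\,dy=q$.

On pairs of distinct vertices, put $\Psi=\min\{1,\delta/q\}\Psi_0$, and extend $\Psi$ to pairs of sets by summation. Then $c\le\Psi\le1$ on edges. The function $\Psi_0(v,\cdot)$ is simple, so \eqref{eq:unif} and \eqref{eq:delta} give $\Psi(v,V)=\delta+o(\lambda)$ for every vertex $v$ within $r$ of $U$.

Let $S=\{s\notin U:d_U(s)>\delta\}$, so that $\Gamma(U)=\delta|S|+e(U,V\setminus S)$. We may assume $\Gamma(U)\le2\delta|U|$. Then $|S|\le2|U|$ and $e(U,U)\le2\delta|U|$, and
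\begin{equation}\label{eq:SS}
\Gamma(U)\ge\delta|S|+\Psi(U,V)-\Psi(S,V)+\Psi(S,S)\ge(1-o(1))\delta|U|+c\,e(S,S).
\end{equation}
Now suppose $|U|\ge|T|/10\ge\delta/30$. By \eqref{eq:thin}, for a small constant $\sigma$, at least half of $U$ is more than $\sigma r$ from the corners. Lemma~\ref{lem:corner} and \eqref{eq:unif} give $e(U,V)\ge(1+2c_1)\delta|U|$ for a constant $c_1>0$. If $e(U,S)\le c_1\delta|U|$, then $\Gamma(U)\ge(1+c_1)\delta|U|$. Otherwise we use that each block is a clique and has edges to $O(1)$ blocks. The Cauchy--Schwarz inequality gives
\[
e(U,S)^2\le C\,(e(U,U)+|U|)\,(e(S,S)+|S|).
\]
Thus $e(S,S)\ge c\delta|U|$, and \eqref{eq:SS} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We assume the a.a.s.\ conclusions above for the constants chosen below, and fix any $r$ with $\delta\ge1$. We shall twice use the following observation. Given a tree, and parities with even sum at its vertices, we can take one or two copies of each edge so that the degrees have these parities. This follows by removing leaves one at a time.

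\medskip\noindent{\bf Case 1:} $r\le r_+$ and $\delta\le\eta\log n$, for a small constant $\eta$ chosen below.\\
By \eqref{eq:delta}, $r\le9r_-$. Declare the sparse cells bad. By \eqref{eq:sparse} and Lemma~\ref{lem:low}(i), Lemma~\ref{lem:sea} applies with $\tau=5\sqrt\eps$. Let $X$ be the set of vertices in far cells. For small fixed $\eps$, it splits into clusters of diameter at most $r_-/64$. The clusters are more than $10r$ apart, and each is more than $r$ from three sides. We find a $\delta$-cover of each cluster $J$.

Suppose $|J|\ge2\delta$. If Lemma~\ref{lem:cover}(ii) does not apply, then by K\H onig's theorem a set $Z$ of fewer than $\delta$ vertices meets all edges leaving $J$. All outside neighbours of $Q=J\setminus Z$ then lie in $Z$, contrary to Lemma~\ref{lem:cluster}.

Suppose $|J|<2\delta$, and let $Q$ be the set of vertices of $J$ with fewer than $5\delta$ neighbours outside $J$. If $|Q|<1+\delta/5$, cover $Q$ by Lemma~\ref{lem:cover}(i). Otherwise use Lemmas~\ref{lem:cluster} and~\ref{lem:cover}(iii). Then supply the missing colours at each $x\in J\setminus Q$ greedily, by edges leaving $J$. At each step, fewer than $4\delta$ outside vertices see the colour, and fewer than $\delta$ have been used by $x$, so there is a choice. No monochromatic cycle arises, since every new edge ends at a vertex of degree $1$ in its colour.

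Together these covers form a $\delta$-cover of $X$, in which each colour has at most $4\delta$ edges leaving each cluster. We complete the colours one at a time. While completing colour $i$ we avoid the edges of other colours, of which there are at most $\delta$ at any vertex. If $d_i=2$, colour $i$ is a family of disjoint paths whose inner vertices are exactly those of $X$. We extend this family as follows.
\begin{enumerate}
\item In a cell that is neither far nor in the sea, the available edges on the unused vertices form a graph of independence number at most $\delta+1$. Partition these vertices into as few paths as possible. Taking one end of each path gives an independent set, so there are at most $\delta+1$ paths. Add them to the family.
\item Prolong each path at both ends, by an edge to an unused vertex in a sea cell close to the cell of that end.
\item Regard each path as an edge or loop on the sea cells. Add one or two copies of each edge of a spanning tree of the sea, so that all degrees are even. Represent each copy by an edge between unused vertices of the two cells.
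\item An Euler tour of this multigraph pairs up the path ends in each sea cell. Join all pairs but one through unused common neighbours in the cell. Join the last pair by a path through all the remaining vertices of the cell.
\end{enumerate}
Before these last paths, each sea cell has lost $O(\delta/\eps^2)$ of its at least $\eps^3(\log n)/20$ vertices. So all choices are possible if $\eta$ is small in terms of $\eps$. The last paths exist by Ore's theorem~\cite{O}: in a graph on $s$ vertices with minimum degree greater than $s/2$, any two vertices are the ends of a Hamiltonian path. The result is a Hamiltonian cycle.

For colour $0$, delete the vertices it already matches, which include $X$, and run the same steps from the empty family. Alternate edges of the resulting cycle complete the matching.

\medskip\noindent{\bf Case 2:} $r\le r_+$ and $\delta>\eta\log n$.\\
Take $\gamma$ from Lemma~\ref{lem:expand}. Choose $\xi$, $\sigma$ and a new $\eps$ in this order, each small in terms of the earlier constants. Implied constants do not depend on these three. Take $\beta=\sigma^3$, $Z$, $R_1$ and $R_2$ from Lemma~\ref{lem:crit}.

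Declare a cell bad if it is sparse or meets $R_1$. Cells of the second kind lie in $R_2$, so they have area $O(\sigma^2r^2)$ in each window $W_{L_0}(x)$. If $b_{L_0}(x)>0$, then Lemma~\ref{lem:low}(ii) gives $\log n\le\alpha_p\lambda-2\delta+o(\lambda)$. By \eqref{eq:sparse}, Lemma~\ref{lem:sea} therefore applies with $\tau=-c$. So the closeness graph on the good cells has a spanning tree $\mathcal T$.

Let $X$ be the set of vertices in bad cells, and $Y=V\setminus X$. By \eqref{eq:thin} and the definition of a sparse cell,
\begin{equation}\label{eq:X}
\text{every disk of radius $3r$ contains at most $\xi\delta$ vertices of $X$.}
\end{equation}
Our parts are the single vertices of $X$ and the vertex sets of the good cells. For a good cell $P$ we have $|P|\ge\eps^3\lambda/4$, which tends to infinity.

Let $\G'\subseteq\G$ consist of the edges between distinct parts that are completely joined. Any other edge of $\G$ lies in a cell or has length at least $(1-4\eps)r$. So by \eqref{eq:thin} each vertex loses at most $\beta\delta/2$ edges in passing to $\G'$. A vertex within $\sigma^2r$ of $Z$ loses none: it belongs to $X$, and the boundary of its disk lies in $R_1$ and so avoids the good cells. By Lemma~\ref{lem:crit}(i), every vertex of $X$ has degree at least $\delta$ in $\G'$. Each vertex has $O(\eps\lambda)$ neighbours in sparse cells, so Lemma~\ref{lem:crit}(ii) shows that
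\begin{equation}\label{eq:Y}
\G'[Y]\text{ has minimum degree at least }(1+\beta/3)\delta .
\end{equation}

We first colour the edges at $X$. If $\delta$ is odd, match $X$ into $Y$ in $\G'$, using at most half of each good cell, and give these edges colour $0$. This can be done greedily. Indeed, the $\G'$-neighbours of $x\in X$ in $Y$ form whole cells with at least $(1-\xi)\delta$ vertices in all. At most $\xi\delta$ of them have been used, so one of these cells is less than one third used. Next, apply Lemma~\ref{lem:cover}(i) with $k=2\lfloor\delta/2\rfloor$ to the uncoloured edges of $\G'$; this is allowed by \eqref{eq:X}. The number $a_i(P)$ of edges of colour $i$ from $X$ to a good cell $P$ is then at most $d_i|P|/2$.

Let $t_i(P)=d_i|P|-a_i(P)$ be the degree still needed at $P$. If $i=0$ and $n$ is odd, reduce it by $1$ at one cell. Then $\sum_Pt_i(P)$ is even. Let $\Delta=O(\eps^{-2})$ bound the number of cells within distance $r$ of a cell. Fix a colour $i$, and put
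\[
f(v)=\delta\,\frac{t_i(P)-2\Delta}{d_i|P|}\qquad(v\in P).
\]
Then $\delta/3\le f\le\delta$. By \eqref{eq:X}, the sum of $\delta-f$ over the vertices of $Y$ in any block is at most $3\xi\delta^2$.

We claim that the edges of $\G'[Y]$ have weights in $[0,1-\beta/4]$ that sum to $f(v)$ at each $v$. Consider the network with two copies $v',v''$ of each $v\in Y$. The source supplies up to $f(v)$ to $v'$, and $v''$ sends up to $f(v)$ to the sink. Each edge $uv$ gives arcs $u'v''$ and $v'u''$ of capacity $1-\beta/4$. A flow of value $f(Y)$ yields the weights by averaging over these two arcs.

If there is no such flow, a minimum cut gives $A,B\subseteq Y$ with $f(A)>f(B)+(1-\beta/4)e'(A,Y\setminus B)$, where $e'$ refers to $\G'$. The disjoint sets $T=A\setminus B$ and $S=B\setminus A$ then satisfy
\begin{equation}\label{eq:cut}
f(T)>f(S)+(1-\beta/4)\,e'(T,Y\setminus S).
\end{equation}
Among disjoint pairs satisfying \eqref{eq:cut}, take one with $|S|+|T|$ least. By minimality, each $v\in T$ has $(1-\beta/4)e'(v,Y\setminus S)<f(v)\le\delta$. So by \eqref{eq:Y} it has a neighbour in $S$. Likewise, each $s\in S$ has more than $f(s)\ge\delta/3$ neighbours in $T$.

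Hence $T$ is thick, and $S$ meets $O(|T|/\delta)$ blocks. It follows that $f(S)\ge\delta|S|-O(\xi)\delta|T|$. Each vertex of $T$ has at most $(\xi+\beta/2)\delta$ edges of $\G$ outside $\G'[Y]$, and $e'(T,Y\setminus S)\le2\delta|T|$. So \eqref{eq:cut} gives
\[
\delta|T|>\delta|S|+e(T,V\setminus S)-O(\xi)\delta|T|.
\]
This contradicts Lemma~\ref{lem:expand}, and the claim is proved.

We now build $H$, starting from the coloured edges at $X$. Let $y_i(P,P')$ be the total weight between distinct good cells $P,P'$ for colour $i$. Join them by $\lfloor d_i\,y_i(P,P')/\delta\rfloor$ edges of colour $i$. Each good cell now lacks between $2\Delta$ and $3\Delta$ of its required degree in colour $i$, and these deficits have even sum. Add one or two copies of each edge of $\mathcal T$ in colour $i$, making every deficit even. The deficits stay non-negative, and we fill them with loops.

Over all colours, $P$ has at most $2\Delta\delta$ loops, and at most $(1-\beta/4)|P||P'|+2\delta$ edges to $P'$. Since $\delta=O(\lambda)$ and $|P|\ge\eps^3\lambda/4$, conditions (i) and (ii) of Lemma~\ref{lem:detach} hold for large $n$. Each colour of weight $2$ contains $\mathcal T$, and each vertex of $X$ lies on a path of that colour ending in good cells. So (iii) holds too.

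\medskip\noindent{\bf Case 3:} $r>r_+$.\\
Let $Y=V\cap[0.02,0.98]^2$ and $X=V\setminus Y$. A.a.s.\ $|X|\le n/10$. Every vertex of $Y$ is adjacent to all other vertices, so $\delta\ge|Y|-1$, and Lemma~\ref{lem:cover}(i) gives a $\delta$-cover of $X$. Take $Y$ and the single vertices of $X$ as parts. Add loops at $Y$ to reach the degrees in Lemma~\ref{lem:detach}(ii); the deficits are even and non-negative.

Put $a=n-1-\delta$. Each vertex of $X$ sends at least $\delta-|X|+1=|Y|-a$ coloured edges to $Y$. So twice the number of loops is at most
\[
\delta|Y|-|X|(|Y|-a)=|Y|(|Y|-1)-a(|Y|-|X|)\le|Y|(|Y|-1),
\]
and Lemma~\ref{lem:detach} applies.
\end{proof}

Theorem~\ref{main} reduces the threshold for $k$ cycles to that for minimum degree $2k$. The latter is studied in \cite[Chapter~7]{P03}, and our lemmas give it directly. For $k=o(\log n)$, the radius $r^*$ below is asymptotic to the threshold of~\cite{DMP}.

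\begin{corollary}
Let $1\le k=o(n)$, let $a>2k$ solve $\Phi(a,2k)=\frac12\log n$, and put
\[
r^*=\sqrt{\frac{\max\{8k,2a\}}{\alpha_pn}}.
\]
For fixed $\eps>0$, a.a.s.\ $\RG$ contains $k$ edge-disjoint Hamiltonian cycles if $r\ge(1+\eps)r^*$, and a.a.s.\ it does not if $r\le(1-\eps)r^*$.
\end{corollary}
\begin{proof}
The derivative of $\Phi(t,2k)$ in $t$ is $1-2k/t$, which is at least $1/3$ for $t\ge3k$. If $r\le r^*$ and $\delta\ge2k$, then \eqref{eq:delta} and Lemma~\ref{lem:low} give $2k\le q+o(\lambda)$ and $\Phi(2q,2k)\ge\frac12\log n-o(\lambda)$. Thus $a\le2q+o(\lambda)$, and $r\ge(1-o(1))r^*$.

Conversely, let $r=(1+\eps)r^*$, so $r\ge r_-$. For small $c>0$, the number $k'=\max\{2k,c\lambda\}$ satisfies $q\ge k'+c\lambda$ and $\Phi(2q,k')\ge\frac12\log n+c\lambda$. Let $v$ be a vertex and $b=b_1(v)$. If $b=0$, then $v$ has degree at least $q-o(\lambda)$. Otherwise $B(v,r)\cap\Omega$ contains a disk or half-disk $A$ with $\mu(A)=4bq$. Lemma~\ref{lem:count}, with $\varphi=\theta\one_A$ and $\theta=\log(2q/k')$, gives $\theta N(A)\ge\theta k'+c\lambda-o(\lambda)$. So $\delta\ge2k$, and Theorem~\ref{main} applies.
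\end{proof}

\section{Conclusion and outlook}

Theorem~\ref{main} determines the maximum number of edge-disjoint Hamiltonian cycles throughout the evolution of the random geometric graph on the square. We expect the same statement in $[0,1]^d$ for fixed $d\ge3$, but have not proved it. The main obstacle is Lemma~\ref{lem:expand}, whose proof uses the planar bounds of Lemma~\ref{lem:sector}. We also leave open the case of the torus. There the graph is almost regular once $nr^2/\log n\to\infty$, so a packing of $\lfloor\delta/2\rfloor$ cycles would have to use almost every edge.

\end{document}
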